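# Unconditional a posteriori error estimates for semilinear optimal control problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the residual estimator of Allendes, Fuica, Otárola, and Quero for a control-constrained semilinear elliptic optimal control problem on two and three dimensional Lipschitz polytopes. Its reliability is known under a second order sufficient condition and a smallness assumption on the error in the maximum norm. We remove both hypotheses for every desired state outside a closed Gaussian null set: the estimator then bounds the distance to the solution set of the optimality system, on every shape regular mesh and for every discrete solution. No growth condition on the nonlinearity and no pointwise bound on the discrete state is needed. For almost every desired state, the reliability constant is asymptotically that of the Poisson problem. An example with smooth data and a unique stationary point shows that the exceptional set cannot be removed, even if one settles for an arbitrarily slow rate.

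## 1. Introduction

This work concerns the reliability of residual error estimators for a nonconvex optimal control problem. Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope, possibly nonconvex. Given $\nu>0$, $y_\Omega\in L^2(\Omega)$, and real numbers $\mathtt a<\mathtt b$, the problem is to minimize
$$
J(y,u)=\tfrac12\|y-y_\Omega\|_{L^2(\Omega)}^2+\tfrac\nu2\|u\|_{L^2(\Omega)}^2 \tag{1.1}
$$
subject to
$$
-\Delta y+a(\cdot,y)=u \text{ in }\Omega,\quad y=0\text{ on }\partial\Omega,\qquad u\in\mathbb U_{ad}:=\{v\in L^2(\Omega):\mathtt a\le v\le\mathtt b\}. \tag{1.2}
$$

A priori estimates for this problem go back to [3]. For linear state equations the a posteriori theory is well developed [11, 13], and compactness has been used to reduce the influence of $\nu$ on the constants [10]. For nonlinear $a$ there may be several solutions [15], and the available a posteriori results are conditional. Liu and Yan [14] obtained an upper bound by assuming a local strong monotonicity of the reduced gradient. The closest work to ours is [2], which introduces an estimator $\mathcal E_{ocp}$ and proves that it bounds the error provided that

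* **(H1)** the exact local solution satisfies the second order sufficient condition, and
* **(H2)** the $L^\infty$ error of the adjoint state is below a threshold determined by that condition.

Both hypotheses involve the unknown solution. The proof, in the preprint version to which we refer, also uses a Lipschitz constant of $\partial a/\partial y$ on the range of the discrete state. A mesh independent constant thus requires

* **(H3)** a uniform pointwise bound on the discrete states, or a growth condition on $a$.

Analogues of all three hypotheses persist in recent work on the unregularized problem [9], and growth conditions play the role of (H3) in goal-oriented estimation [5]. A different approach tests a sufficient condition at the computed solution [1, 16]; it gives no information when the test fails.

We keep the scheme, the estimator, and the assumptions on $a$ from [2]. Let $\mathcal K$ be the solution set of the first order optimality system, and let $x_{\mathscr T}$ be a discrete state, adjoint state, and control. Our main result (Theorem 5.2) is that, for all $y_\Omega$ outside a closed, nowhere dense, Gaussian null set,
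$$
\operatorname{dist}(x_{\mathscr T},\mathcal K)\le C\,\mathcal E_{ocp}\qquad\text{for every mesh }\mathscr T\text{ and every }x_{\mathscr T}. \tag{1.3}
$$
None of (H1)–(H3) is assumed. We complement this result as follows.

* For *every* $y_\Omega$, the theorem of [2] holds without (H3), and with (H2) replaced by membership in any closed set that excludes the other points of $\mathcal K$ (Corollary 4.4).
* For almost every $y_\Omega$, discrete global minimizers are within $C\mathcal E_{ocp}$ of global minimizers. The same holds for local minimizers, where for $d=3$ the constant depends on a computable quantity (Theorem 6.1).
* For almost every $y_\Omega$, the constants are asymptotically independent of $a$, $\nu$, and $y_\Omega$ (Theorem 6.2).
* No bound $\operatorname{dist}(x_{\mathscr T},\mathcal K)\le C\omega(\mathcal E_{ocp})$, with a fixed modulus of continuity $\omega$, holds for all smooth data (Theorem 7.1).

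Our genericity argument follows the pattern of the Sard–Smale theorem [19]; see [18] for Lipschitz maps and [8, 20] for finite dimensional optimization.

The paper is organized as follows. Sections 2 and 3 fix the setting and reduce the optimality system to one equation. Sections 4 and 5 contain the reliability analysis. Section 6 treats minimizers and asymptotic constants, and section 7 presents the counterexample.

## 2. Notation and assumptions

### 2.1. Notation

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(\Omega)$. We set $V=H^1_0(\Omega)$ and denote by $\|\cdot\|_{-1}$ the norm dual to $\|\nabla\cdot\|$. Distances in $\mathbb X=V\times V\times L^2$ refer to
$$
|||(y,p,u)|||=\|\nabla y\|+\|\nabla p\|+\|u\|.
$$
Equations are understood weakly, with homogeneous Dirichlet conditions. The operator $K=(-\Delta)^{-1}$ is compact and self-adjoint on $L^2$. Constants never depend on the mesh or on the discrete solution. Subsequences are not relabeled.

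### 2.2. Assumptions

We abbreviate $a(\cdot,y)$ and its $y$-derivatives by $a(y)$, $a_y(y)$, $a_{yy}(y)$. The following assumptions of [2] are in force throughout.

* **(A.1)** $a$ is a Carathéodory function, $C^2$ in $y$, with $a(\cdot,0)\in L^2$.
* **(A.2)** $a_y\ge0$.
* **(A.3)** For each $M$ there is $C_M$ with $|a_y(x,y)|+|a_{yy}(x,y)|\le C_M$ for a.e. $x$ and $|y|\le M$.

We use the following standard facts [21, Chapter 4]. If $0\le c\in L^\infty$ and $-\Delta z+cz=f\in L^2$, then
$$
\|\nabla z\|+\|z\|_\infty\le C(\Omega)\|f\|. \tag{2.1}
$$
Each $u\in\mathbb U_{ad}$ has a unique state $\mathcal Su$, and, on $\mathbb U_{ad}$,
$$
\|\mathcal Su\|_\infty\le M_0,\qquad \|\nabla(\mathcal Su_1-\mathcal Su_2)\|+\|\mathcal Su_1-\mathcal Su_2\|_\infty\le C\|u_1-u_2\|. \tag{2.2}
$$

## 3. A semilinear optimal control problem

### 3.1. First order optimality conditions

Let $j(u)=J(\mathcal Su,u)$ and $U(p)=\min\{\mathtt b,\max\{\mathtt a,-p/\nu\}\}$. A triple $(y,p,u)\in\mathbb X$ is *stationary* if
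$$
-\Delta y+a(y)=u,\qquad -\Delta p+a_y(y)p=y-y_\Omega,\qquad u=U(p). \tag{3.1}
$$
Let $\mathcal K$ be the set of stationary triples. The triples associated with the global and the $L^2$-local minimizers of $j$ on $\mathbb U_{ad}$ form sets $\emptyset\ne\mathcal K_{glob}\subset\mathcal K_{loc}\subset\mathcal K$ [21, Theorems 4.15 and 4.20]. By (2.1) and (2.2), the adjoint state $p$ of any admissible control satisfies
$$
\|\nabla p\|+\|p\|_\infty+\|\Delta p\|\le C(1+\|y_\Omega\|). \tag{3.2}
$$

### 3.2. Second order conditions and nondegeneracy

Let $\bar x=(\bar y,\bar p,\bar u)$ be stationary. The critical cone $C_{\bar u}$ consists of all $v\in L^2$ with $v\ge0$ where $\bar u=\mathtt a$, $v\le0$ where $\bar u=\mathtt b$, and $v=0$ where $\bar p+\nu\bar u\neq0$. Let $P_{\bar u}$ be the $L^2$ projection onto it. For $v\in L^2$ define $z_v,q_v\in V$ by
$$
-\Delta z_v+a_y(\bar y)z_v=v,\qquad -\Delta q_v+a_y(\bar y)q_v=(1-a_{yy}(\bar y)\bar p)z_v .
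$$
Then
$$
j''(\bar u)(v,w)=\nu(v,w)+((1-a_{yy}(\bar y)\bar p)z_v,z_w)=(q_v+\nu v,w).
$$
Local minimality implies $j''(\bar u)v^2\ge0$ on $C_{\bar u}$, and it follows from
$$
j''(\bar u)v^2>0\quad\forall v\in C_{\bar u}\setminus\{0\}; \tag{3.3}
$$
see [6, Theorem 23]. We call $\bar x$ *nondegenerate* if $v=0$ is the only solution of
$$
v=P_{\bar u}(-q_v/\nu). \tag{3.4}
$$
Saddle points may be nondegenerate.

**Lemma 3.1** (relation with second order conditions). *Condition (3.3) holds if and only if $\bar x$ is nondegenerate and $j''(\bar u)v^2\ge0$ on $C_{\bar u}$.*

*Proof.* Equation (3.4) says that $v\in C_{\bar u}$ and $j''(\bar u)(v,w-v)\ge0$ for all $w\in C_{\bar u}$. The choices $w=0$ and $w=2v$ give $j''(\bar u)v^2=0$, so (3.3) implies nondegeneracy. Conversely, if the quadratic form is nonnegative on $C_{\bar u}$, each of its zeros in $C_{\bar u}$ minimizes it there and hence solves (3.4). ∎

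### 3.3. Reduction to a single equation

For $p,g\in L^2$ set
$$
Y(p)=\mathcal SU(p),\qquad N(p)=Y(p)-a_y(Y(p))\,p,
$$
$$
\Psi(g)=N(Kg)-g,\qquad X(g)=(Y(Kg),Kg,U(Kg)).
$$
These maps do not depend on $y_\Omega$. By (2.2) and (A.3), $X:L^2\to\mathbb X$ is Lipschitz and $N:L^2\to L^2$ is Lipschitz on bounded sets. Every $X(g)$ is stationary for the desired state $\Psi(g)$, and
$$
\mathcal K=X(\Psi^{-1}(y_\Omega)).
$$

For $\bar x=X(\bar g)$ and $q\in L^2$, define $Z(\bar p)=\{x:\bar p(x)\in\{-\nu\mathtt a,-\nu\mathtt b\}\}$ and
$$
N'(\bar p;q)=(1-a_{yy}(\bar y)\bar p)z_v-a_y(\bar y)q,\qquad v=P_{\bar u}(-q/\nu).
$$
The identity $-\Delta q=N'(\bar p;q)$ means that $q=q_v$. Hence $\bar x$ is nondegenerate if and only if
$$
f=N'(\bar p;Kf),\ f\in L^2\quad\Longrightarrow\quad f=0. \tag{3.5}
$$

**Lemma 3.2** (differentiability). *Let $p_k\to\bar p$ and $q_k\to q$ in $L^2$, let $t_k\downarrow0$, and put $p_k'=p_k+t_kq_k$. Assume that $p_k=\bar p$ for all $k$, or that $|Z(\bar p)|=0$. Then, in $L^2$,*
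$$
\frac{U(p_k')-U(p_k)}{t_k}\to P_{\bar u}(-q/\nu),\qquad \frac{N(p_k')-N(p_k)}{t_k}\to N'(\bar p;q).
$$

*Proof.* It suffices to consider subsequences along which $p_k$ and $q_k$ converge a.e. and are dominated in $L^2$. The first quotient, call it $v_k$, is bounded by $|q_k|/\nu$. In either case it converges a.e. to the directional derivative of the piecewise affine scalar function $U$, which is $v=P_{\bar u}(-q/\nu)$. Thus $v_k\to v$ in $L^2$.

Let $c_k$ and $m_k$ be the averages of $a_y$ and $a_{yy}$ over the segment from $Y(p_k)$ to $Y(p_k')$. They are uniformly bounded, $c_k\to a_y(\bar y)$ uniformly, and $m_k\to a_{yy}(\bar y)$ a.e. The function $z_k=(Y(p_k')-Y(p_k))/t_k$ solves $-\Delta z_k+c_kz_k=v_k$, so $z_k\to z_v$ uniformly by (2.1). The second quotient equals $z_k-m_kz_kp_k-a_y(Y(p_k'))q_k$, and dominated convergence concludes the proof. ∎

Part (b) of the next lemma is an instance of the derivative criterion for strong metric subregularity [7].

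**Lemma 3.3** (compactness and local error bound).

*(a) If $\Psi(g_k)$ converges in $L^2$, then so does a subsequence of $g_k$.*

*(b) If $X(\bar g)$ is nondegenerate, then $\|g-\bar g\|\le C\|\Psi(g)-\Psi(\bar g)\|$ for all $g$ near $\bar g$.*

*Proof.* (a) Estimate (3.2), with desired state $\Psi(g_k)$, shows that $g_k$ is bounded. Along a subsequence $Kg_k$ converges, and so does $g_k=N(Kg_k)-\Psi(g_k)$.

(b) Otherwise there are $g_k=\bar g+t_kf_k$ with $t_k\downarrow0$, $\|f_k\|=1$, and $\Psi(g_k)-\Psi(\bar g)=o(t_k)$. We may assume $Kf_k\to q$. Lemma 3.2 gives $f_k\to f:=N'(\bar p;q)$ in $L^2$. Thus $\|f\|=1$ and $q=Kf$, contradicting (3.5). ∎

### 3.4. Finite element discretization

Let $\mathbb T$ be any family of conforming simplicial meshes of $\Omega$ with a common shape regularity constant. For $\mathscr T\in\mathbb T$, let $h_T=\operatorname{diam}T$, let $\mathbb V(\mathscr T)\subset V$ be the space of continuous piecewise affine functions, and let $\pi_{\mathscr T}$ be the $L^2$ projection onto piecewise constants.

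A *discrete triple* is an element $x_{\mathscr T}=(y_{\mathscr T},p_{\mathscr T},u_{\mathscr T})$ of $\mathbb V(\mathscr T)^2\times\mathbb U_{ad}$ for which the residuals
$$
\langle\mathcal R_{st},v\rangle=(u_{\mathscr T}-a(y_{\mathscr T}),v)-(\nabla y_{\mathscr T},\nabla v),
$$
$$
\langle\mathcal R_{ad},v\rangle=(y_{\mathscr T}-y_\Omega-a_y(y_{\mathscr T})p_{\mathscr T},v)-(\nabla p_{\mathscr T},\nabla v)
$$
vanish on $\mathbb V(\mathscr T)$. By monotonicity, each admissible control determines exactly one discrete triple. Testing with $y_{\mathscr T}$ and $p_{\mathscr T}$ shows that all discrete triples lie in one bounded subset of $\mathbb X$.

The discrete problem is to minimize $J(y_{\mathscr T},u_{\mathscr T})$ over piecewise constant admissible controls. Its local minimizers satisfy $u_{\mathscr T}=U(\pi_{\mathscr T}p_{\mathscr T})$. Discrete triples with this property are called *stationary*. Sections 4 and 5 apply to all discrete triples, so they also cover other control discretizations and inexact optimization.

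## 4. A posteriori error analysis: Reliability estimates

The estimator of [2] is $\mathcal E_{ocp}^2=\mathcal E_{st}^2+\mathcal E_{ad}^2+\mathcal E_{ct}^2$, where $\mathcal E_{ct}=\|U(p_{\mathscr T})-u_{\mathscr T}\|$ and
$$
\mathcal E_{st}^2=\sum_{T\in\mathscr T}h_T^2\|u_{\mathscr T}-a(y_{\mathscr T})\|_{L^2(T)}^2+h_T\|[\![\partial_n y_{\mathscr T}]\!]\|^2_{L^2(\partial T\setminus\partial\Omega)},
$$
$$
\mathcal E_{ad}^2=\sum_{T\in\mathscr T}h_T^2\|y_{\mathscr T}-y_\Omega-a_y(y_{\mathscr T})p_{\mathscr T}\|_{L^2(T)}^2+h_T\|[\![\partial_n p_{\mathscr T}]\!]\|^2_{L^2(\partial T\setminus\partial\Omega)} .
$$
Here $[\![\partial_n\cdot]\!]$ is the jump of the normal derivative. Let $C_I$ be the reliability constant of the residual estimator for the Poisson problem on $\mathbb T$ [22]. Since the residuals vanish on $\mathbb V(\mathscr T)$,
$$
|\langle\mathcal R_\bullet,v\rangle|\le C_I\,\mathcal E_\bullet\inf_{v_{\mathscr T}\in\mathbb V(\mathscr T)}\|\nabla(v-v_{\mathscr T})\|\qquad\forall v\in V,\quad \bullet\in\{st,ad\}. \tag{4.1}
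$$

The next lemma removes (H3). We have no control of $a_y(y_{\mathscr T})$ where $y_{\mathscr T}$ is large. That set has small capacity, however, so the exact adjoint state can be cut off there at little cost.

**Lemma 4.1** (state and adjoint errors). *Let $y$ and $p$ be the state and adjoint state of some $u\in\mathbb U_{ad}$. Let $x_{\mathscr T}$ be a discrete triple and $e=y-y_{\mathscr T}$. Then, for every $\lambda\ge1$,*
$$
\|\nabla e\|\le C_I\mathcal E_{st}+\|u-u_{\mathscr T}\|_{-1}, \tag{4.2}
$$
$$
\|\nabla(p-p_{\mathscr T})\|\le C_I\mathcal E_{ad}+C\lambda^{-1}\|\nabla e\|+C(\lambda)\|e\| . \tag{4.3}
$$
*The constants are independent of $u$, and $C$ is independent of $\lambda$.*

*Proof.* For (4.2), take $v=e$ in
$$
(\nabla e,\nabla v)+(a(y)-a(y_{\mathscr T}),v)=\langle\mathcal R_{st},v\rangle+(u-u_{\mathscr T},v)
$$
and use (A.2). We prove (4.3) in two steps.

*Step 1.* Let $\chi=\min\{1,|e|/\lambda\}\in V\cap L^\infty$, so that $\|\nabla\chi\|\le\lambda^{-1}\|\nabla e\|$. The identity $|\nabla(\chi p)|^2=\nabla p\cdot\nabla(\chi^2p)+p^2|\nabla\chi|^2$, familiar from Caccioppoli's inequality, yields
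$$
\|\nabla(\chi p)\|^2\le\|\Delta p\|\,\|p\|_\infty\|\chi\|_{L^4}^2+\|p\|_\infty^2\|\nabla\chi\|^2 .
$$
By (3.2) and $V\hookrightarrow L^4$,
$$
\|\nabla(\chi p)\|\le C\lambda^{-1}\|\nabla e\|. \tag{4.4}
$$

*Step 2.* Put $\delta=(1-\chi)p-p_{\mathscr T}$. For all $v\in V$,
$$
(\nabla\delta,\nabla v)+(a_y(y_{\mathscr T})\delta,v)=\langle\mathcal R_{ad},v\rangle+(e,v)-(\nabla(\chi p),\nabla v)+(\theta p,v),
$$
where $\theta=(1-\chi)(a_y(y_{\mathscr T})-a_y(y))-\chi a_y(y)$. Wherever $\chi<1$ we have $|y_{\mathscr T}|\le M_0+\lambda$. Therefore $|\theta|\le(C_{M_0+\lambda}+C_{M_0})|e|$ in $\Omega$. Take $v=\delta$, drop the nonnegative term $(a_y(y_{\mathscr T})\delta,\delta)$, and use (4.1) and (4.4). Since $p-p_{\mathscr T}=\delta+\chi p$, this proves (4.3). ∎

It follows that every discrete triple is close to an exact stationary triple for a nearby desired state.

**Theorem 4.2** (backward error). *Let $y_\Omega\in L^2$ be arbitrary. For every discrete triple there is $g\in L^2$ with*
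$$
|||X(g)-x_{\mathscr T}|||+\|\Psi(g)-y_\Omega\|\le C\mathcal E_{ocp}.
$$
*In particular, $\operatorname{dist}(x_{\mathscr T},\mathcal K)\to0$ along any sequence of discrete triples with $\mathcal E_{ocp}\to0$.*

*Proof.* As in [2], let $\tilde y$ and $\tilde p$ be the state and adjoint state of $\tilde u=U(p_{\mathscr T})$. Lemma 4.1 with $\lambda=1$ gives $|||(\tilde y,\tilde p,\tilde u)-x_{\mathscr T}|||\le C\mathcal E_{ocp}$. Set $g=-\Delta\tilde p$. Since $\tilde y=Y(p_{\mathscr T})$, (2.2) implies
$$
|||X(g)-(\tilde y,\tilde p,\tilde u)|||\le C\|\tilde p-p_{\mathscr T}\|\le C\mathcal E_{ocp}.
$$
The equation for $\tilde p$ shows that
$$
\Psi(g)-y_\Omega=Y(\tilde p)-\tilde y-[a_y(Y(\tilde p))-a_y(\tilde y)]\tilde p .
$$
Both states here are bounded by $M_0$, so (3.2) bounds the norm of this function by $C\|Y(\tilde p)-\tilde y\|\le C\mathcal E_{ocp}$. The last assertion follows from Lemma 3.3(a) and the continuity of $\Psi$ and $X$. ∎

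**Theorem 4.3** (reliability on closed sets). *Let $\mathcal O\subset\mathbb X$ be closed. Suppose that $\mathcal K\cap\mathcal O$ is nonempty and consists of nondegenerate triples. Then $\mathcal K\cap\mathcal O$ is finite, and*
$$
\operatorname{dist}(x_{\mathscr T},\mathcal K\cap\mathcal O)\le C\mathcal E_{ocp}
$$
*for every $\mathscr T\in\mathbb T$ and every discrete triple $x_{\mathscr T}\in\mathcal O$.*

*Proof.* By Lemma 3.3, the set $\{g\in\Psi^{-1}(y_\Omega):X(g)\in\mathcal O\}$ is compact and discrete, hence finite.

Suppose there are discrete triples $x_k\in\mathcal O$, with estimators $\mathcal E_k$, such that $\operatorname{dist}(x_k,\mathcal K\cap\mathcal O)>k\mathcal E_k$. The distances are bounded, so $\mathcal E_k\to0$. Take $g_k$ from Theorem 4.2. By Lemma 3.3(a), we may assume $g_k\to\bar g\in\Psi^{-1}(y_\Omega)$. Then $x_k\to X(\bar g)$, so $X(\bar g)\in\mathcal K\cap\mathcal O$. For large $k$, Lemma 3.3(b) gives $\|g_k-\bar g\|\le C\mathcal E_k$. Hence $|||x_k-X(\bar g)|||\le C\mathcal E_k$, a contradiction. ∎

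**Corollary 4.4** (reliability under the second order condition). *Let $\bar x\in\mathcal K$ satisfy (3.3). Then $\bar x$ is isolated in $\mathcal K$. For every closed $\mathcal O$ with $\mathcal K\cap\mathcal O=\{\bar x\}$, all discrete triples in $\mathcal O$ satisfy $|||\bar x-x_{\mathscr T}|||\le C\mathcal E_{ocp}$.*

*Proof.* Combine Lemmas 3.1 and 3.3 with Theorem 4.3. ∎

One may take $\mathcal O=\{\|u-\bar u\|\le r\}$ for any $r$ smaller than the distance from $\bar u$ to the other stationary controls.

The corollary contains the reliability theorem of [2]. Indeed, (H2) defines a closed set of the form $\mathcal O=\{\|p-\bar p\|_\infty\le r\}$. For $p$ in this ball and $u=U(p)$, the argument of [2, section 4.3] gives $(j'(u)-j'(\bar u))(u-\bar u)\ge c\|u-\bar u\|^2$ with $c>0$. The left side is nonpositive if $u$ is stationary, so $\mathcal K\cap\mathcal O=\{\bar x\}$.

## 5. A posteriori error analysis: Generic desired states

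We call $y_\Omega$ *regular* if every $\bar x\in\mathcal K$ is nondegenerate and satisfies $\Delta\bar p\ne0$ a.e. in $\Omega$. Since $\bar p\in H^2_{loc}(\Omega)$, its Laplacian vanishes a.e. on each level set. Regularity therefore implies $|Z(\bar p)|=0$, which is strict complementarity.

A Gaussian measure on $L^2$ is *nondegenerate* if its covariance operator is injective. Such a measure charges every nonempty open set, and it may be concentrated on smooth functions.

**Theorem 5.1** (almost every desired state is regular). *For every nondegenerate Gaussian measure $\mathbb P$ on $L^2$, $\mathbb P$-almost every $y_\Omega$ is regular.*

*Proof.* Fix an orthonormal eigenbasis of the covariance. Let $W_n$ be the span of its first $n$ elements, and let $P_n$ and $Q_n$ be the orthogonal projections onto $W_n$ and $W_n^\perp$. Then $\mathbb P$ is the product of a measure with a density on $W_n$ and a measure on $W_n^\perp$. It suffices to treat desired states with $\|y_\Omega\|\le R$ for fixed $R$. We proceed in four steps.

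*Step 1: reduction to finite dimensions.* By (3.2) there is $R'$ such that $\|\Psi(g)\|\le R$ implies $\|Kg\|<R'$. Let $\hat N$ be $N$ composed with the radial retraction onto the $L^2$ ball of radius $R'$. It has a global Lipschitz constant $L$, independent of $n$. Since $K$ is compact, $L\|KQ_n\|\le\frac12$ for all $n\ge n_0$.

Fix $n\ge n_0$ and $\zeta\in W_n^\perp$. For $\xi\in W_n$, the contraction principle on $\xi+W_n^\perp$ gives a unique $g(\xi)$ with
$$
g(\xi)=\xi-\zeta+Q_n\hat N(Kg(\xi)). \tag{5.1}
$$
Subtracting two such equations and absorbing the $W_n^\perp$ component, we obtain
$$
\|g(\xi_1)-g(\xi_2)-(\xi_1-\xi_2)\|\le2L\|K(\xi_1-\xi_2)\| . \tag{5.2}
$$
Thus $\Phi(\xi)=P_n\hat N(Kg(\xi))-\xi$ is a Lipschitz map of $W_n$ into itself. If $\eta\in W_n$ and $\|\eta+\zeta\|\le R$, every solution of $\Psi(g)=\eta+\zeta$ has the form $g=g(\xi)$ with $\Phi(\xi)=\eta$.

The $L^2$-valued maps $\xi\mapsto g(\xi)$ and $\xi\mapsto|g(\xi)|$ are Lipschitz, hence differentiable a.e. By the area formula, $\Phi$ maps null sets, and the set $\{\det D\Phi=0\}$, to null sets. So, for a.e. $\eta$, both maps are differentiable and $D\Phi$ is invertible at *every* $\xi\in\Phi^{-1}(\eta)$. Fix such an $\eta$ with $\|\eta+\zeta\|\le R$, and let $\bar g=g(\xi)$ solve $\Psi(\bar g)=\eta+\zeta$.

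*Step 2: nondegeneracy.* Let $\bar p=K\bar g$ and $f=N'(\bar p;Kf)$. Put $w=P_nf$ and $f'=Dg(\xi)w$. Differentiating (5.1) by means of Lemma 3.2 gives the first of the identities
$$
f'=w+Q_nN'(\bar p;Kf'),\qquad f=w+Q_nN'(\bar p;Kf).
$$
The map $N'(\bar p;\cdot)$ is $L$-Lipschitz and $f-f'\in W_n^\perp$. Hence $\|f-f'\|\le\frac12\|f-f'\|$, that is, $f=f'$. Consequently $D\Phi(\xi)w=P_nN'(\bar p;Kf)-w=0$. It follows that $w=0$ and $f=f'=0$. Thus $X(\bar g)$ is nondegenerate.

*Step 3: the zero set of $\bar g$.* Let $E=\{\bar g=0\}$ and $w\in W_n$. In $L^2(E)$, the map $t\mapsto|g(\xi+tw)|$ has the one-sided derivatives $\pm|Dg(\xi)w|$ at $t=0$. They must agree, so $Dg(\xi)w=0$ a.e. in $E$. By (5.2),
$$
\|w\|_{L^2(E)}\le\|Dg(\xi)w-w\|\le2L\|Kw\|\qquad\forall w\in W_n. \tag{5.3}
$$

*Step 4: conclusion.* Let $B_n$ be the set of $y_\Omega$ with $\|y_\Omega\|\le R$ for which some $\bar g\in\Psi^{-1}(y_\Omega)$ violates (3.5) or the inequality between the outer terms of (5.3). Both $N'(Kg;Kf)$ and $\|w\|_{L^2(\{g=0\})}$ are pointwise limits of continuous functions of their arguments. Thus $B_n$ is a continuous image of a Borel set, and hence $\mathbb P$-measurable. Steps 1–3 and Fubini's theorem give $\mathbb P(B_n)=0$.

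Let $y_\Omega\notin\bigcup_{n\ge n_0}B_n$ and $\Psi(\bar g)=y_\Omega$. Then $X(\bar g)$ is nondegenerate and, by density, $\|w\|_{L^2(E)}\le2L\|Kw\|$ for all $w\in L^2$. If $|E|>0$, an orthonormal sequence $w_i$ supported in $E$ would give $1\le2L\|Kw_i\|\to0$. Hence $-\Delta\bar p=\bar g\ne0$ a.e. ∎

We can now prove the main result.

**Theorem 5.2** (unconditional reliability). *Assume only (A.1)–(A.3). There is an open and dense set $\mathcal G\subset L^2$ that contains all regular desired states, and thus has full measure for every nondegenerate Gaussian measure, with the following property. For each $y_\Omega\in\mathcal G$, the set $\mathcal K$ is finite and*
$$
\min_{\bar x\in\mathcal K}\Big(\|\nabla(\bar y-y_{\mathscr T})\|+\|\nabla(\bar p-p_{\mathscr T})\|+\|\bar u-u_{\mathscr T}\|\Big)\le C\,\mathcal E_{ocp}
$$
*for every $\mathscr T\in\mathbb T$ and every discrete triple. The constant depends only on the problem data and the shape regularity constant.*

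*Proof.* Let $\mathcal G$ be the interior of the set of desired states for which all stationary triples are nondegenerate. For $y_\Omega\in\mathcal G$, apply Theorem 4.3 with $\mathcal O=\mathbb X$. By Theorem 5.1, it remains to show that each regular $y_\Omega$ lies in $\mathcal G$.

If not, there are $g_k$ and $f_k$ with $\Psi(g_k)\to y_\Omega$, $\|f_k\|=1$, and $f_k=N'(p_k;Kf_k)$, where $p_k=Kg_k$. We may assume $g_k\to\bar g\in\Psi^{-1}(y_\Omega)$ and $Kf_k\to q$. By the first case of Lemma 3.2, we can choose $t_k\downarrow0$ with
$$
\|t_k^{-1}(N(p_k+t_kKf_k)-N(p_k))-f_k\|\to0 .
$$
Since $|Z(\bar p)|=0$, the second case gives $f_k\to f:=N'(\bar p;q)$. Then $\|f\|=1$ and $q=Kf$, contradicting (3.5). ∎

## 6. Extensions

In this section $y_\Omega$ is regular. Both proofs examine a sequence of discrete stationary triples $x_k=(y_k,p_k,u_k)$, on meshes $\mathscr T_k$, with estimators $\mathcal E_k\to0$. By Theorem 5.2, we may assume that they share a nearest point $\bar x\in\mathcal K$, that $|||x_k-\bar x|||\le C\mathcal E_k$, and that $x_k\to\bar x$ a.e.

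Moreover, $h_k:=\max_{T\in\mathscr T_k}h_T\to0$. Otherwise, by shape regularity, infinitely many $p_k$ would be affine on one fixed ball. The same would hold for $\bar p$, contradicting $\Delta\bar p\ne0$ a.e. For the same reason, $\mathcal E_k>0$.

### 6.1. Global and local minimizers

**Theorem 6.1** (reliability for minimizers). *Let $y_\Omega$ be regular and $\mathscr T\in\mathbb T$.*

*(a) Every discrete global minimizer satisfies $\operatorname{dist}(x_{\mathscr T},\mathcal K_{glob})\le C\mathcal E_{ocp}$.*

*(b) If $d=2$, every discrete local minimizer satisfies $\operatorname{dist}(x_{\mathscr T},\mathcal K_{loc})\le C\mathcal E_{ocp}$. If $d=3$, this holds with a constant that also depends on an upper bound for $\Lambda_{\mathscr T}=\|a_y(y_{\mathscr T})\|+\|a_{yy}(y_{\mathscr T})\|$.*

The quantity $\Lambda_{\mathscr T}$ is computable. Since $V\hookrightarrow L^6$, it is uniformly bounded if $|a_{yy}|\le C(1+y^2)$.

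*Proof.* The distances are bounded. It therefore suffices to show that, if the $u_k$ above are global or local minimizers, then so is $\bar u$.

*Step 1: convergence of discrete states.* Let $w_k\to u\in\mathbb U_{ad}$ in $L^2$, let $y=\mathcal Su$, and let $\hat y_k$ be the discrete state of $w_k$. Since $h_k\to0$, there are $\varphi_k\in\mathbb V(\mathscr T_k)$ with $\varphi_k\to y$ in $V$ and $|\varphi_k|\le M_0+1$; interpolate suitable smooth approximations of $y$. Testing with $\hat y_k-\varphi_k$ and using monotonicity gives
$$
\|\nabla(\hat y_k-\varphi_k)\|\le\|\nabla(y-\varphi_k)\|+C\|a(y)-a(\varphi_k)\|+C\|w_k-u\|\to0 .
$$
For global minimizers, take $w_k=\pi_{\mathscr T_k}u$. Then $j(\bar u)=\lim J(y_k,u_k)\le\lim J(\hat y_k,w_k)=j(u)$, which proves (a).

*Step 2: local minimizers with $\Lambda_{\mathscr T_k}$ bounded.* In this case $a_y(y_k)\rightharpoonup a_y(\bar y)$ and $a_{yy}(y_k)\rightharpoonup a_{yy}(\bar y)$ in $L^2$. Let $v\in C_{\bar u}$. Since $|Z(\bar p)|=0$, $v$ vanishes outside $\{\mathtt a<\bar u<\mathtt b\}$. Hence $v_k=\mathbf 1_{\{\mathtt a<u_k<\mathtt b\}}\pi_{\mathscr T_k}v\to v$ in $L^2$. The controls $u_k\pm tv_k$ are admissible for small $t$, so
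$$
\nu\|v_k\|^2+\int_\Omega(1-a_{yy}(y_k)p_k)z_k^2\ge0, \tag{6.1}
$$
where $z_k$ is the Galerkin solution of $-\Delta z+a_y(y_k)z=v_k$.

The $z_k$ are bounded in $V$, hence precompact in $L^4$. Passing to the limit in their equations shows that $z_k\rightharpoonup z_v$. Furthermore,
$$
\|\nabla z_k\|^2=(v_k,z_k)-(a_y(y_k),z_k^2)\to\|\nabla z_v\|^2 .
$$
Thus $z_k\to z_v$ in $V$, and $p_kz_k^2\to\bar pz_v^2$ in $L^2$. Now (6.1) gives $j''(\bar u)v^2\ge0$. By Lemma 3.1, (3.3) holds, so $\bar x\in\mathcal K_{loc}$.

*Step 3: $\Lambda_{\mathscr T_k}$ is bounded if $d=2$.* We use Šneĭberg's theorem [4, Theorem A.1]: if an operator between two complex interpolation scales is bounded at the endpoints and bounded below at an interior parameter, it is bounded below at nearby parameters, with constants depending only on these bounds and that parameter. The spaces $W_0^{1,r}(\Omega)$ and $W^{-1,r}(\Omega)$, $4/3\le r\le4$, form such scales; cf. [12].

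Let $I$ be the Scott–Zhang projection onto $\mathbb V(\mathscr T)$. The form
$$
b(v,w)=(\nabla Iv,\nabla Iw)+(\nabla(v-Iv),\nabla(w-Iw))
$$
is bounded on $W_0^{1,r}\times W_0^{1,r'}$, uniformly in $\mathscr T$, and $b(v,v)\ge\frac12\|\nabla v\|^2$. Hence there is $r>2$ with $\|\nabla v\|_{L^r}\le C\|b(v,\cdot)\|_{W^{-1,r}}$ for all $\mathscr T\in\mathbb T$. The Galerkin solution $v_{\mathscr T}$ of $-\Delta v=f$ satisfies $b(v_{\mathscr T},w)=(f,Iw)$, so $\|\nabla v_{\mathscr T}\|_{L^r}\le C\|f\|$.

Now truncate the second argument of $a$ at $\pm(M_0+1)$, and let $\hat y_k$ be the corresponding discrete state of $u_k$. These functions are bounded in $W^{1,r}$, and Step 1 shows that they converge to $\bar y$ in $V$. As $r>d$, they converge uniformly. For large $k$ the truncation is inactive, so $y_k=\hat y_k$ and $\|y_k\|_\infty\le M_0+1$. ∎

### 6.2. Asymptotic constants

The next proof is a compactness argument in the spirit of Schatz [17]; compare [10] for linear state equations.

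**Theorem 6.2** (asymptotic reliability constants). *Let $y_\Omega$ be regular and $\varepsilon>0$. There is $\delta>0$ such that every discrete stationary triple with $\mathcal E_{ocp}\le\delta$, and the nearest $\bar x\in\mathcal K$, satisfy*
$$
\|\nabla(\bar y-y_{\mathscr T})\|\le C_I\mathcal E_{st}+\varepsilon\mathcal E_{ocp},\qquad
\|\nabla(\bar p-p_{\mathscr T})\|\le C_I\mathcal E_{ad}+\varepsilon\mathcal E_{ocp},
$$
$$
\big|\,\|\bar u-u_{\mathscr T}\|-\mathcal E_{ct}\big|\le\varepsilon\mathcal E_{ocp}.
$$

*Proof.* It suffices to prove the estimates for large $k$ along a subsequence of $x_k$. We may assume that $(z_k,q_k,v_k)=(x_k-\bar x)/\mathcal E_k$ converges weakly in $\mathbb X$ to $(z,q,v)$. Then $z_k\to z$ and $q_k\to q$ in $L^2$.

*Step 1: the control.* Let $D_k$ be the union of the elements on which $p_k$ attains $-\nu\mathtt a$ or $-\nu\mathtt b$. On $D_k$,
$$
\operatorname{dist}(\bar p,\{-\nu\mathtt a,-\nu\mathtt b\})\le|\bar p-p_k|+h_k|\nabla p_k| .
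$$
The left side is positive a.e. and the right side tends to zero in $L^2$, so $|D_k|\to0$. On every other element, $u_k-U(p_k)$ has mean zero. Thus, for $w\in C_c^\infty(\Omega)$,
$$
|(u_k-U(p_k),w)|\le\mathcal E_k\big(Ch_k\|\nabla w\|+\|w\|_{L^2(D_k)}\big)=o(\mathcal E_k).
$$
Together with Lemma 3.2, this gives $v=P_{\bar u}(-q/\nu)$.

*Step 2: the equations.* For $w\in C_c^\infty(\Omega)$, put $w_k=(1-\min\{1,|y_k-\bar y|\})w$. Then $w_k\to w$ in $V$, so $\langle\mathcal R_\bullet,w_k\rangle=o(\mathcal E_k)$ by (4.1). Let $c_k$ and $m_k$ be the averages of $a_y$ and $a_{yy}$ between $\bar y$ and $y_k$. The error equations read
$$
(\nabla z_k,\nabla w_k)+(c_kz_k,w_k)=(v_k,w_k)+o(1),
$$
$$
(\nabla q_k,\nabla w_k)+(a_y(y_k)q_k+m_k\bar pz_k,w_k)=(z_k,w_k)+o(1).
$$
Where $w_k\neq0$ we have $|y_k|\le M_0+1$, so the coefficients are uniformly bounded there. They converge a.e., and in the limit $z=z_v$ and $q=q_v$.

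*Step 3: conclusion.* Nondegeneracy gives $v=0$, and hence $z=q=0$. Therefore
$$
\|\bar y-y_k\|+\|\bar p-p_k\|+\|\bar u-u_k\|_{-1}=o(\mathcal E_k).
$$
Apply Lemma 4.1 with $u=\bar u$, choosing first $\lambda$ and then $k$ large. This gives the first two estimates. The left side of the third is at most $\|\bar u-U(p_k)\|\le\nu^{-1}\|\bar p-p_k\|=o(\mathcal E_k)$. ∎

## 7. A counterexample

Theorem 4.2 shows that, for all data, the error tends to zero with the estimator. We now show that this can happen arbitrarily slowly.

**Theorem 7.1** (no universal rate). *Let $\omega:[0,\infty)\to[0,\infty)$ be continuous and strictly increasing, with $\omega(0)=0$. Let $\Omega=(0,\pi)^2$, $\nu=1$, and $[\mathtt a,\mathtt b]=[-2,2]$, and let $\{\mathscr T_h\}$ be quasi-uniform. There are $a\in C^\infty(\bar\Omega\times\mathbb R)$, satisfying (A.1)–(A.3) with bounded $a_y$ and $a_{yy}$, and $y_\Omega\in C^\infty(\bar\Omega)$ such that $\mathcal K=\{\bar x\}$ and any discrete stationary triples $x_h$ satisfy, as $h\to0$,*
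$$
\mathcal E_{ocp}\le Ch,\qquad\|\bar p-p_h\|_\infty\to0,\qquad \frac{\|\bar y-y_h\|}{\omega(\mathcal E_{ocp})}\to\infty .
$$

*Proof.* We construct a curve of nearly stationary points and show that the discretization error pushes $x_h$ along it.

Let $H=H^2(\Omega)\cap V$, $A=-\Delta+1$, and $\phi=\sin x_1\sin x_2$. Then $A\phi=3\phi$, and $A\ge6$ on $\phi^\perp$. Expansion in sines, together with $|\sin ks|\le k\sin s$ and $\sum_{k,l} k^2l^2(k^2+l^2)^{-4}<\infty$, shows that $|(A^2+1)^{-1}f|\le C\|f\|\phi$. We can therefore fix $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le1$ and
$$
|(A^2+1)^{-1}((1-\psi)\phi)|\le\phi/110. \tag{7.1}
$$

Let $\epsilon>0$ be small. Choose a smooth odd function $\sigma$ with $\sigma'(0)=0$, $0<\sigma'\le1$ elsewhere, and $\sigma'=1$ for $|t|\ge\epsilon$. We take it so flat at zero that
$$
\sigma(t)\le[\omega^{-1}(t^2)]^3\quad\text{for small }t>0. \tag{7.2}
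$$
Put $\gamma(t)=t-\sigma(t)$, so that $|\gamma|\le\epsilon$, and set $A_t=A+\gamma(t)\psi$. A parameter $\beta>0$ is fixed in Step 5. The constants in Steps 1–4 do not depend on $\epsilon$, $\sigma$, or $\beta$.

*Step 1: a curve.* Define $(y_t,p_t)$, $t\in\mathbb R$, by the linear differential equation
$$
\dot y_t=(A_t^2+1)^{-1}(\gamma'\psi p_t+\sigma'\phi),\qquad\dot p_t=-A_t\dot y_t,\qquad p_0=\phi,\quad y_0=\beta\dot p_0 . \tag{7.3}
$$
The equation for $p_t$ is closed, so $p_t$ and $\dot y_t$ do not depend on $\beta$.

The operators $A_t(A_t^2+1)^{-1}$ and $(A_t^2+1)^{-1}$ are the real and imaginary parts of $(A_t-i)^{-1}$. As maps $L^2\to H$, they differ by $O(\epsilon)$ from their values at $t=0$. Since $\psi$ has compact support, they also act on the domain of every power of $A$, smoothly in $t$. Hence $y_t$ and $p_t$ are smooth on $\mathbb R\times\bar\Omega$, and $\|p_t-\phi\|_H\le C|t|$ for $|t|\le1$.

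We have
$$
\gamma'\psi p_t+\sigma'\phi=\phi-\gamma'(1-\psi)\phi+\gamma'\psi(p_t-\phi),
$$
and the last term is $O(\epsilon)$. By (7.1), $\dot y_t\ge\phi/11-C\epsilon$ for all $t$. Thus, for small $\epsilon$ and some $c_0,t_0>0$,
$$
\dot y_t\ge\tfrac1{12}\phi\ \text{ near }\operatorname{supp}\psi,\qquad(\dot y_t,\phi)\ge c_0,\qquad |p_t|\le\tfrac54\phi\ \text{ on }\operatorname{supp}\psi\text{ if }|t|\le t_0 . \tag{7.4}
$$

*Step 2: the data.* For $x$ near $\operatorname{supp}\psi$, let $\tau(x,\cdot)$ be the inverse of $t\mapsto y_t(x)$. Set $\bar y=y_0$, $y_\Omega=\bar y-3\phi$, and
$$
a(x,y)=\Delta\bar y(x)-\phi(x)+\int_{\bar y(x)}^y\big[1+\psi(x)\gamma(\tau(x,s))\big]\,ds .
$$
Then $a$ is smooth, $a_{yyy}$ is bounded, $|a_y-1|\le\epsilon$, and $0\le a_{yy}\le12\psi/\phi$. Moreover, $-\Delta+a_y(y_t)=A_t$ and $a_{yy}(y_t)\dot y_t=\gamma'\psi$. Define
$$
G(y,p)=\big(-\Delta y+a(y)+p,\ -\Delta p+a_y(y)p-y+y_\Omega\big).
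$$
We have $G(y_0,p_0)=0$, and (7.3) gives
$$
A_t\dot y_t+\dot p_t=0,\qquad A_t\dot p_t+(a_{yy}(y_t)p_t-1)\dot y_t=-\sigma'\phi . \tag{7.5}
$$
Hence $G(y_t,p_t)=(0,-\sigma(t)\phi)$. In particular, $\bar x=(\bar y,\phi,-\phi)$ is stationary.

*Step 3: stability across the curve.* Let $(y,p)\in V^2$. By (7.4) there is a unique $t$ with $(y-y_t,\phi)=0$, and $|t|\le C\|y-\bar y\|$. Put $e_y=y-y_t$ and $e_p=p-p_t$. We claim that, if $|t|\le t_0$,
$$
\|e_y\|+\|e_p\|\le C\|G(y,p)\|_{H'\times H'} . \tag{7.6}
$$
With $(r_1,r_2)=G(y,p)$, we have
$$
Ae_y+e_p=r_1+s_1,\qquad Ae_p-e_y+me_y=r_2+s_2+\sigma(t)\phi,
$$
where $|s_1|\le\epsilon|e_y|$ and $|s_2|\le\epsilon|e_p|$. The function $m$ is $p_t$ times an average of $a_{yy}$, so $|m|\le15$. Let $Q$ be the projection onto $\phi^\perp$. In the sense of sine series,
$$
(A^2+1)e_y=Q\big[me_y+A(r_1+s_1)-r_2-s_2\big].
$$
Therefore $\|e_y\|\le\frac{15}{37}\|e_y\|+C\rho$, where $\rho=\|G(y,p)\|_{H'\times H'}+\epsilon(\|e_y\|+\|e_p\|)$. The first equation bounds $(e_p,\phi)$, and the second bounds $Qe_p$, by $C(\|e_y\|+\rho)$. For small $\epsilon$ this proves (7.6).

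*Step 4: uniqueness.* Let $(y,p,u)$ be stationary, $d_y=y-\bar y$, and $d_p=p-\phi$. There are $c_1,c_2$ with $|c_i-1|\le\epsilon$ and
$$
-\Delta d_y+c_1d_y=u-\bar u,\qquad-\Delta d_p+c_2d_p=d_y-(c_2-1)\phi .
$$
Thus $\|d_p\|_H\le C(\|d_y\|+\epsilon)$. Since $U$ is nonincreasing,
$$
0\ge(d_p,u-\bar u)=\|d_y\|^2-((c_2-1)\phi,d_y)+((c_1-c_2)d_y,d_p).
$$
It follows that $\|d_y\|+\|d_p\|_H\le C\epsilon$. For small $\epsilon$ we get $|p|<2$, so $G(y,p)=0$, and $|t|\le t_0$. By (7.6), $(y,p)=(y_t,p_t)$. Then $\sigma(t)=0$, and so $t=0$. We now fix $\epsilon$ and $\sigma$.

*Step 5: the discrete residual.* Let $\mathsf R_h$ be the Ritz projection. The functions $y_h$ and $p_h$ are the Ritz projections of $K(u_h-a(y_h))$ and $K(y_h-y_\Omega-a_y(y_h)p_h)$, which are bounded in $H$. Standard estimates give $\mathcal E_{ocp}\le Ch$, and Theorem 4.2 yields $x_h\to\bar x$. Note that $\mathcal E_{ocp}>0$, since otherwise $p_h=\phi$.

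Since $\|w-\mathsf R_hw\|_\infty\le Ch\|w\|_H$, we also have $p_h\to\phi$ uniformly. Hence $u_h=-\pi_hp_h$ for small $h$. For $v,w\in H$, the discrete equations then give
$$
\begin{aligned}
\langle G(y_h,p_h),(v,w)\rangle={}&(a(y_h)-u_h,v-\mathsf R_hv)+(p_h-\pi_hp_h,v-\pi_hv)\\
&+(a_y(y_h)p_h-y_h+y_\Omega,w-\mathsf R_hw).
\end{aligned}
$$
In particular, $\|G(y_h,p_h)\|_{H'\times H'}\le Ch^2$.

Take $(v,w)=(\dot p_0,\dot y_0)$. As $a(y_h)-u_h\to\Delta\bar y=\beta\Delta\dot p_0$ in $L^2$, the first term equals
$$
-\beta\|\nabla(\dot p_0-\mathsf R_h\dot p_0)\|^2+o(h^2).
$$
The function $\dot p_0=-A\dot y_0$ is smooth, nonzero, and zero on $\partial\Omega$, hence not affine. The squared norm is therefore at least $ch^2$. For small $h$, the other two terms are at most $Ch^2$. Here $c$ and $C$ do not depend on $\beta$, because $p_h\to\phi$ in $V$ and $a_y(y_h)p_h-y_h+y_\Omega\to\Delta\phi$ in $L^2$. Fix $\beta$ so large that the sum is at most $-2h^2$ for small $h$.

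*Step 6: the lower bound.* Let $t=t_h\to0$ be the parameter that Step 3 assigns to $y_h$. Since $(\dot p_t,\dot y_t)\to(\dot p_0,\dot y_0)$ in $H\times H$, Step 5 gives, for small $h$,
$$
\langle G(y_h,p_h),(\dot p_t,\dot y_t)\rangle\le-h^2 .
$$
Expand $G$ about $(y_t,p_t)$. By (7.5), the linear term is
$$
(A_te_y+e_p,\dot p_t)+(A_te_p+(a_{yy}(y_t)p_t-1)e_y,\dot y_t)=-\sigma'(t)(e_y,\phi)=0 .
$$
The remainder is $O(\|e_y\|^2+\|e_p\|^2)$, which is $O(h^4)$ by (7.6). Hence $-\sigma(t_h)(\phi,\dot y_{t_h})+O(h^4)\le-h^2$, and so $\sigma(t_h)\ge ch^2$. In particular $t_h>0$, and (7.2) gives
$$
\omega^{-1}(t_h^2)\ge(ch^2)^{1/3}\ge\mathcal E_{ocp}
$$
for small $h$. Therefore $\|\bar y-y_h\|\ge ct_h\ge c\,\omega(\mathcal E_{ocp})^{1/2}$, which proves the theorem. ∎

## 8. Conclusions

The unconditional estimate (1.3) holds on an open dense set of desired states of full Gaussian measure, and by Theorem 7.1 it cannot hold for all data. Two limitations remain. The constant in (1.3) and the threshold in Theorem 6.2 come from compactness and are not explicit. For $d=3$, we do not know whether the dependence on $\Lambda_{\mathscr T}$ can be removed from Theorem 6.1(b); no other result involves this quantity.
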